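# Lindström's conjecture for almost entropic matroids: a sharp bound and a linearity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flórez proved Lindström's conjecture that the matroid $M(n)$ is not algebraic when $n$ is composite. We prove that it is not even a limit of entropy functions, and that its distance from the set of such limits has order exactly $1/n$. More generally, a matroid generated from four points by intersecting lines is almost entropic only if it is linear over a prime field. We also classify the almost entropic complete lift matroids of Latin squares, and answer Flórez's question on nonabelian groups.

## 1. Introduction

For $n\ge2$, let $M(n)$ be the simple rank-three matroid on the points $a_i,b_i$ ($i\in\mathbb Z_n$), $c_0,c_1,d$, whose lines with at least three points are
$$\{d,a_0,\dots,a_{n-1}\},\quad \{d,b_0,\dots,b_{n-1}\},\quad \{d,c_0,c_1\},\quad \{a_i,b_i,c_0\},\quad \{a_i,b_{i+1},c_1\}.$$
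For a finite quasigroup $Q$ with $|Q|\ge2$, let $L_0(Q)$ have points $d$ and $a_x,b_x,c_x$ ($x\in Q$). Its nontrivial lines are the three corresponding lines through $d$ and the triples $\{a_x,b_{xy},c_y\}$. For a group $G$ this is the complete lift matroid $L_0(GK_3)$.

A set function is *almost entropic* if it is a limit of joint entropy functions $S\mapsto H(\xi_s:s\in S)$ of finitely valued random variables. These functions form a convex cone. A matroid is almost entropic if its rank function $r$ is.

### Previous results

Gordon [5] showed that $M(p)$, for $p$ prime, is algebraic exactly in characteristic $p$. Lindström [8] showed that $M(n)$ is not algebraic for even $n>2$, and conjectured the same for all composite $n$.

Flórez [4] proved the conjecture using harmonic matroids. For a finite group $G$, he showed that $L_0(G)$ embeds in a harmonic matroid only if $G$ has prime exponent. He asked whether a nonabelian group can occur.

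Matúš [11] proved that algebraic matroids are almost entropic. So are multilinear matroids and Khazaei's folded-algebraic matroids, which include both classes. Khazaei [6] extended Gordon's theorem to folded-algebraic representations, and showed that the almost entropic class is strictly larger, already in rank three.

In algebraic and exactly entropic representations one can recover a group from a copy of $M(K_4)$; see Evans–Hrushovski [3] and Matúš [10]. I know of no such theorem for limits of entropy functions. For these limits, Yashfe [14] proved Desargues' theorem and deduced that recognizing almost entropic matroids is undecidable.

### New results

**Theorem A.** There is an absolute constant $\kappa>0$ such that, for every composite $n$ and every almost entropic $h$ on the ground set of $M(n)$,
$$\max_{|S|\le4}|h(S)-r(S)|\ge \kappa/n .$$
Conversely, some almost entropic $h$ satisfies $|h(S)-r(S)|\le1/n$ for all $S$. The matroid $M(n)$ is almost entropic if and only if $n$ is prime. For composite $n$ it is an excluded minor for almost entropic matroids.

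Corollary 3 below gives matching bounds for secret sharing.

Call a finite simple matroid *$k$-generated* if its elements can be listed so that each one after the $k$th lies on two distinct lines, each spanned by earlier elements. The list $a_0,a_1,b_0,b_1,d,c_0,c_1,b_2,a_2,b_3,a_3,\dots$ shows that $M(n)$ is 4-generated.

**Theorem B.** A 4-generated matroid is almost entropic if and only if it is linear over $\mathbb Q$ or over some $\mathbb F_p$. There are 5-generated almost entropic matroids that are linear over no field.

**Theorem C.** $L_0(Q)$ is almost entropic if and only if $Q$ is isotopic to an elementary abelian group.

**Theorem D.** For a nontrivial finite group $G$, the matroid $L_0(G)$ embeds in a harmonic matroid if and only if $G$ is elementary abelian. Thus Flórez's question has a negative answer.

## 2. Collineations from the copy lemma

Let $(E,h)$ be a polymatroid. We write $XY$ for $X\cup Y$, and put
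$$h(X|Y)=h(XY)-h(Y),\qquad I(X;Y|Z)=h(X|Z)-h(X|YZ),$$
$$\Delta(x,y)=h(x|y)+h(y|x),\qquad \operatorname{cl}(X)=\{x:h(x|X)=0\}.$$

A *copy of $E$ over $L\subseteq E$* is an extension to $E\cup E^*$ with $E\cap E^*=L$ and $I(E;E^*|L)=0$, together with a rank-preserving bijection $s\mapsto s^*$ from $E$ to $E^*$ fixing $L$ pointwise.

Let $\mathcal K$ be the class of finite almost entropic polymatroids. It is closed under restriction. It is closed under contraction $h\mapsto h(\cdot|Z)$, since a conditional entropy function is an average of entropy functions. Every member has a copy in $\mathcal K$ over any $L$: resample conditionally on $L$ and pass to a convergent subsequence. This is the copy lemma of Zhang and Yeung [15]; see also [14]. Our obstructions use only these three properties, so they hold in every class of polymatroids that has them.

**Conventions.** Fix $\varepsilon\ge0$, smaller than a suitable absolute constant. Write $s\lesssim t$ for $s\le t+O(\varepsilon)$, and $s\approx t$ for $|s-t|=O(\varepsilon)$. In Lemmas 1 and 2, the implied constants in the conclusions depend only on those in the hypotheses. For $\varepsilon>0$ we nest these lemmas a bounded number of times, so all constants are absolute. For $\varepsilon=0$ everything is exact.

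- $X$ *determines* $Y$ if $h(Y|X)\approx0$.
- A *triad* is a triple whose elements have rank $\approx1$ and whose subsets of size two and three have rank $\approx2$.
- A *quadrilateral* $(u;x)=(u_1,u_2,u_3;x_1,x_2,x_3)$ has $h(ux)\approx3$, and its *base* $u$ and the triples $\{u_i,x_j,x_k\}$, for $\{i,j,k\}=\{1,2,3\}$, are triads.

The triads of a quadrilateral are arranged as the triangles of $K_4$, and any of them can serve as the base. Every spanning tree determines all six elements, so the rank function is $\approx$ that of $M(K_4)$.

**Meet rule.** Suppose $h(P)\approx h(P')\approx2$ and $h(PP')\approx3$. If elements $z,z'$ of rank $\approx1$ are determined by $P$ and also by $P'$, then $\Delta(z,z')\approx0$. Indeed, submodularity gives $h(zz')\lesssim2+2-3$.

The first lemma is a form of the spatial Desargues theorem (compare [14]) with error terms.

**Lemma 1.** Let $(u;x)$ and $(u;y)$ be quadrilaterals in $(E,h)\in\mathcal K$ with $h(uxy)\approx4$. There is $(E\cup\{o\},g)\in\mathcal K$ such that $g(S)\approx h(S)$ for all $S\subseteq E$ and each $\{x_i,y_i,o\}$ is a triad.

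*Proof.* Let $\{i,j,k\}=\{1,2,3\}$. Any three of $x_i,y_i,x_j,y_j$ determine $u_k$, and hence the fourth. Together with $u_i$ they determine $uxy$. Therefore
$$\text{any three, and all four, of }x_i,y_i,x_j,y_j\text{ have rank}\approx3. \tag{1}$$

Put $P=\{x_1,y_1,x_2,y_2\}$. Since $Py_3$ determines $uxy$, we have $I(P;y_3)\approx0$. Copy $E$ over $P$, put $o=x_3^*$, and let $g$ be $h(\cdot|y_3^*)$ restricted to $E\cup\{o\}$. For $S\subseteq E$,
$$0\le h(S)-g(S)\le I(E;y_3^*)=I(P;y_3)\approx0 .$$
For $i=1,2$, the function $g$ on $\{x_i,y_i,o\}$ equals $h(\cdot|y_3)$ on $\{x_i,y_i,x_3\}$. By (1), this is a triad.

For $j=1,2$, the set $x_3y_3u_j$ determines $x_{3-j}y_{3-j}$, and hence $o$. So the two sets $x_3y_3ou_j$ have rank $\lesssim3$, while their union has rank $\approx4$. Submodularity gives $g(x_3y_3o)\lesssim2$. Any two of $x_3,y_3,o$, together with $u_1u_2$, determine $uxy$, so each such pair has rank $\gtrsim2$. Thus $\{x_3,y_3,o\}$ is a triad. ∎

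Contracting $o$ gives a substitute for a collineation with a prescribed axis.

**Lemma 2.** Let $(u;x)$ and $(u;y)$ be quadrilaterals in $(E,h)\in\mathcal K$ with $h(uxy)\approx3$. Let $u\subseteq L\subseteq E$ with $h(L)\approx2$. There are $(E\cup E^*,g)\in\mathcal K$ and a bijection $s\mapsto s^*$ from $E$ to $E^*$, fixing $L$ pointwise, such that:

1. $\Delta_g(x_i^*,y_i)\approx0$ for $i=1,2,3$;
2. $g(S)\approx g(S^*)\approx h(S)$ whenever $uxy$ determines $S\subseteq E$.

*Proof.* Copy $E$ over $L$. Then
$$h(ux^*y)\approx h(Lx)+h(Ly)-h(L)\approx4 .$$
Apply Lemma 1 to $(u;x^*)$ and $(u;y)$, obtaining $o$. Both $uyo$ and $ux^*o$ determine $ux^*y$, so $I(uy;o)\approx I(ux^*;o)\approx0$. For $S$ as in the statement, $uy$ determines $S$ and $ux^*$ determines $S^*$. Hence $I(S;o)\approx I(S^*;o)\approx0$. Contracting $o$ gives both assertions. ∎

## 3. Proof of Theorem A

In any polymatroid $f$,
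$$f(y'|y)\le f(x'|x)+f(x|yz)+f(y'|x'z)+I(z;yy'). \tag{2}$$
To see this, write $f(y'|y)=f(y'|yz)+I(y';z|y)$ and apply the chain rule to $f(xx'y'|yz)$. We call $z$ the *centre* in (2). The coefficient of $f(x'|x)$ is one, so errors only add when (2) is iterated.

### The lower bound

Let $n=km$ with $1<k,m<n$. Let $h\in\mathcal K$ satisfy $|h(S)-r(S)|\le\varepsilon$ for $|S|\le4$. We may assume that $\varepsilon$ is small, as in our conventions. A basis of any set determines each of its elements, so $h(S)\approx r(S)$ for all $S$ of bounded size. Only sets of bounded size occur below.

The idea is that $a_j\mapsto a_{jk}$ is induced by a collineation, and so must be injective.

**Step 1.** Apply Lemma 2 with
$$L=u=(a_0,b_0,c_0),\qquad x=(b_1,a_1,d),\qquad y=(b_k,a_k,d).$$
We obtain $g$ and $s\mapsto s^*$ with $\Delta(b_1^*,b_k)\approx\Delta(d^*,d)\approx0$. Put $c=c_1^*$. Then $\{c_0,d,c\}$ and $\{a_0,b_k,c\}$ are triads of $g$.

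**Step 2.** We claim that, uniformly in $i$,
$$g(a_i\,|\,b_{i+k}\,c)=O(k\varepsilon). \tag{3}$$
Fix $i$, and apply Lemma 2 to $g$ with
$$u=(c_0,c_1,d),\quad L=u\cup\{c\},\quad x=(a_0,a_1,b_1),\quad y=(a_i,a_{i+1},b_{i+1}).$$
Call the resulting polymatroid $f$ and the bijection $s\mapsto s'$. Then $\Delta(a_0',a_i)\approx\Delta(b_1',b_{i+1})\approx0$.

Consequently $da_i$ determines each $a_l$ and $a_l'$, and $db_{i+1}$ determines each $b_l$ and $b_l'$. Also $I(c_0;da_i)\approx I(c_1;db_{i+1})\approx0$. So (2), with centres $c_1$ and $c_0$ respectively, gives
$$f(b'_{l+1}|b_{i+l+1})\lesssim f(a'_l|a_{i+l}),\qquad f(a'_{l+1}|a_{i+l+1})\lesssim f(b'_{l+1}|b_{i+l+1}).$$
Starting from $f(a_0'|a_i)\approx0$, we get $f(b_k'|b_{i+k})=O(k\varepsilon)$. Since $c'=c$, the triple $\{a_0',b_k',c\}$ is a triad. Therefore
$$g(a_i|b_{i+k}c)\approx f(a_i|b_{i+k}c)\le f(b_k'|b_{i+k})+f(a_0'|b_k'c)+f(a_i|a_0')=O(k\varepsilon).$$

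**Step 3.** Return to $g$. The pair $da_0$ determines each $a_j$ and $a_j^*$, and $db_0$ determines each $b_j$ and $b_j^*$. We have $I(c_0;da_0)\approx0$ and $I(c;db_0)\approx I(c_1^*;d^*b_0^*)\approx0$. The triples $\{a_j^*,b_{j+1}^*,c\}$ and $\{a_j^*,b_j^*,c_0\}$ are triads.

Using (3), inequality (2) with centres $c$ and $c_0$ gives
$$g(b^*_{j+1}|b_{(j+1)k})\le g(a_j^*|a_{jk})+O(k\varepsilon),$$
$$g(a^*_{j+1}|a_{(j+1)k})\le g(b^*_{j+1}|b_{(j+1)k})+O(\varepsilon).$$
Since $a_0^*=a_0$, summing over $0\le j<m$ yields $g(a_m^*|a_{mk})=O(n\varepsilon)$. But $a_{mk}=a_0=a_0^*$, and $g(a_m^*|a_0^*)\approx r(a_m|a_0)=1$. Hence $1=O(n\varepsilon)$, as required.

### The remaining assertions

Consider the vectors
$$d=(0,0,1),\quad a_i=(1,0,i),\quad b_i=(0,1,i),\quad c_j=(-1,1,j), \tag{4}$$
for $0\le i<n$ and $j=0,1$. If $n$ is prime, they represent $M(n)$ over $\mathbb F_n$.

For any $n$, their rank function over $\mathbb Q$ differs from $r$ on just one set: $\{a_{n-1},b_0,c_1\}$ has rank 3. Shifting indices gives rational matroids $N_i$, for $i\in\mathbb Z_n$, differing from $M(n)$ only on $\{a_i,b_{i+1},c_1\}$. The average of their rank functions is almost entropic and is within $1/n$ of $r$.

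The $N_i$ also show that deleting any $a_i$, any $b_i$, or $c_1$ leaves a linear matroid. The same holds for $c_0$, by the automorphism $a_i\mapsto a_{-i}$, $b_i\mapsto b_{1-i}$, $c_0\leftrightarrow c_1$. If $\zeta\in\mathbb C$ is a primitive $n$th root of unity, then $M(n)\setminus d$ is represented by
$$a_i=e_1-\zeta^ie_2,\qquad b_i=e_1-\zeta^ie_3,\qquad c_j=e_2-\zeta^je_3 .$$
Single-element contractions have rank two. So every proper minor is linear, and hence almost entropic. ∎

### Secret sharing

Call $S\subseteq E(M(n))\setminus\{d\}$ *authorized* if it spans $d$. A *perfect scheme* is a family of finitely valued random variables $\xi_s$, with $H(\xi_d)>0$, in which authorized sets determine $\xi_d$ and unauthorized sets are independent of it. Let $\sigma(n)$ be the infimum of $\max_{s\ne d}H(\xi_s)/H(\xi_d)$ over all perfect schemes, linear or not.

**Corollary 3.** There is an absolute $\kappa'>0$ such that, for composite $n$,
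$$1+\kappa'/n\le\sigma(n)\le1+1/(n-1).$$

*Proof.* For the lower bound we add error terms to the argument of Brickell and Davenport [1]. Normalize the entropy function so that $h(d)=1$, and suppose $h(s)\le1+\varepsilon$ for all $s$. If $S$ is minimal authorized and $s\in S$, then
$$h(s|S-s)=1+h(s|(S-s)d).$$
Thus $h(S)\ge|S|$, and $(S-s)d$ determines $s$.

Two points other than $d$ on one line through $d$ form a minimal authorized set. Two such points $x,y$ on different lines through $d$ extend, by a point of the third line, to a minimal authorized triple. Hence $h(dxy)\approx3$, and $dxy$ determines every element.

It follows that sets of bounded size have rank $\lesssim3$, and that every basis $B$ has $h(B)=h(Bd)\gtrsim3$. So independent sets have rank $\approx$ their size. A bounded subset of a line through $d$ has rank $\lesssim2$. A subset $S$ of any other line has $h(S)=h(Sd)-1\lesssim2$. Thus $h(S)\approx r(S)$ for $|S|\le4$, and Theorem A applies.

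The upper bound is a decomposition in the style of [2]. Choose a prime $q$ such that all $N_i$ are linear over $\mathbb F_q$. Let the secret $(s_1,\dots,s_{n-1})$ be uniform in $\mathbb F_q^{n-1}$, put $s_0=0$, and choose an independent uniform $t\in\mathbb F_q$. Share each $s_i+t$, with fresh randomness, by the standard linear scheme of $N_i$.

Each participant receives $n$ symbols. An authorized set recovers every $s_i+t$, and hence the secret. An unauthorized set is authorized in at most one $N_i$. It learns at most that one value $s_i+t$, which is independent of the secret. ∎

## 4. A plane with enough collineations

From now on $\varepsilon=0$.

The *diagonals* of a quadrilateral $(u;x)$ are the three lines $\operatorname{cl}(u_ix_i)$. A *diagonal point* is an element of rank one on two diagonals.

Suppose $z$ is a diagonal point on the first two diagonals. Any three of $u_1,x_1,u_2,x_2$ have rank 3, so $\{u_1,x_1,z\}$ and $\{u_2,x_2,z\}$ are triads. Hence $(u;x_2,x_1,z)$ is a quadrilateral, which we call the *flip* at $x_3$. It has $x_3$ as a diagonal point, and flipping at $z$ returns $(u;x)$. Flips at the other five points are defined by symmetry.

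The next lemma adapts Lindström's construction of harmonic conjugates [7].

**Lemma 4.** If a quadrilateral in $(E,h)\in\mathcal K$ has a diagonal point, then any two of its diagonals contain a common element of rank one in some extension in $\mathcal K$ of the same rank.

*Proof.* Let $z$ be as above. By symmetry it suffices to treat the first and third diagonals. Put $t=(u_1,x_1,z)$. Both $(t;x_2,u_2,u_3)$ and $(t;u_2,x_2,x_3)$ are quadrilaterals.

Copy $E$ over $t$. Apply Lemma 1 to each of these quadrilaterals and its copy, obtaining $o$ and $o'$. Both points lie in $\operatorname{cl}(u_2u_2^*)$ and $\operatorname{cl}(x_2x_2^*)$, so $\Delta(o,o')=0$ by (1) and the meet rule. Thus $\{s,s^*,o\}$ is a triad for $s=u_2,u_3,x_3$.

Since $h(u_1x_1u_2u_2^*)=4$, the tuples
$$(u_2,u_2^*,o;\,u_3^*,u_3,u_1),\qquad (u_2,u_2^*,o;\,x_3^*,x_3,x_1)$$
are quadrilaterals whose union has rank 4. Lemma 1 gives $w$ such that $\{u_1,x_1,w\}$ and $\{u_3,x_3,w\}$ are triads. Restrict to $E\cup\{w\}$. ∎

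**Proposition 5.** Every simple rank-three matroid in $\mathcal K$ extends to a countable rank-three polymatroid $(\Pi,h)$ in which all elements have rank one, distinct elements have $\Delta>0$, and the following hold.

- **(P1)** Given quadrilaterals $(u;x)$, $(u;y)$ and a finite set $S\supseteq ux$, there is a rank-preserving map $\varphi:S\to\Pi$ that fixes $S\cap\operatorname{cl}(u)$ pointwise and sends $x_i$ to $y_i$.
- **(P2)** In a quadrilateral with a diagonal point, every two diagonals meet.

*Proof.* Build a chain of finite members of $\mathcal K$. At each step apply either Lemma 4, or Lemma 2 with $L=\operatorname{cl}(u)$, to the whole current polymatroid $E$. Lemma 2 then gives an exact extension, which has rank three because $E^*\subseteq\operatorname{cl}(ux^*)=\operatorname{cl}(uy)$. Identify elements with $\Delta=0$; this changes no rank.

Each stage creates finitely many instances of (P1) and (P2). Treat them in a queue and take the union. ∎

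The polymatroid $\Pi$ need not be a matroid, since two points may have rank strictly between 1 and 2. However, the meet rule now gives equality of points.

## 5. Proof of Theorem B

Linear matroids are almost entropic. Conversely, let $M\in\mathcal K$ be 4-generated.

If $M$ has a fifth element, the first four are coplanar with no three collinear. The fifth and sixth, when present, are intersections of opposite sides of this quadrangle. So if $M$ has at most six elements, it is linear over $\mathbb Q$. Otherwise the first six form a quadrilateral, and the seventh is a diagonal point of it. Embed $M$ in $\Pi$.

### 5.1. Integer coordinates

Let $V$ be the set of primitive vectors of $\mathbb Z^3$, taken up to sign. A *cell* is an image under $GL_3(\mathbb Z)$ of
$$\sigma_0=(e_2-e_3,\ e_1-e_3,\ e_1-e_2;\ e_1,e_2,e_3),$$
viewed as a subset of $V$. Each cell is a quadrilateral of the rational projective plane.

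We use Voronoi's reduction theory of ternary quadratic forms ([13]; see also [9, Chapter 7] and [12]):

> The cones spanned by $\{vv^{T}:v\in\sigma\}$, as $\sigma$ ranges over the cells, are simplicial. They induce a locally finite face-to-face tiling of the open convex cone of positive definite symmetric $3\times3$ matrices.

Adjacent cells share five vectors, so they are flips of one another. The open cone is convex. Putting paths and homotopies in general position therefore shows that the adjacency graph is connected, and that its closed walks are generated by the cycles around faces of codimension two. Such a face is given by four vectors of a cell.

We also need the cells containing a given triad, which we may take to be $\{e_1,e_2,e_1-e_2\}$. Independent triples in a cell are bases of $\mathbb Z^3$, so the other three vectors can be normalized to lie in $\mathbb Z^2\times\{1\}$. The possible triples are exactly the triangles of the triangular tiling with edge vectors $\pm e_1,\pm e_2,\pm(e_1-e_2)$. In particular, two cells sharing a triad are joined by flips that retain it.

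**Proposition 6.** There is a map $v\mapsto X_v$ from $V$ to $\Pi$ that sends every cell to a quadrilateral with corresponding triads, sends $\sigma_0$ to the first six elements of $M$, and satisfies
$$h(X_{\gamma S})=h(X_S)\qquad\text{for finite }S\subseteq V\text{ and }\gamma\in GL_3(\mathbb Z).$$

*Proof.* A *realization* of a cell is a triad-preserving bijection onto a quadrilateral of $\Pi$ that has a diagonal point. We are given a realization of $\sigma_0$. By (P2) and the meet rule, a realization of a cell determines a unique realization of each adjacent cell that agrees with it on the five common vectors.

*Transport around a face of codimension two is trivial.* The images of the four vectors of the face stay fixed. Suppose no three of these vectors are dependent. Then each remaining vector of the cell lies in two triads with them, so the meet rule determines the whole realization.

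Otherwise the face consists of a triad and one more vector. The surrounding cells correspond to the six triangles at a vertex of the triangular tiling. Transporting indefinitely in both directions gives quadrilaterals
$$\{U_0,U_1,U_2,W,P_j,P_{j+1}\},\qquad j\in\mathbb Z,$$
with triads $\{W,U_j,P_j\}$ and $\{P_j,P_{j+1},U_{j+2}\}$, where the indices of $U$ are read modulo 3. Thus
$$P_{j\pm1}\text{ is the unique point of }\operatorname{cl}(WU_{j\pm1})\cap\operatorname{cl}(P_jU_{j\mp1}). \tag{5}$$
Apply (P1), with $P_2,P_3$ in the domain, to
$$(W,U_0,P_0;\,U_2,P_1,U_1)\quad\text{and}\quad(W,U_0,P_0;\,U_{-2},P_{-1},U_{-1}).$$
The resulting map has $\varphi(U_j)=U_{-j}$ and $\varphi(P_1)=P_{-1}$. By (5), $\varphi(P_2)=P_{-2}$ and $\varphi(P_3)=P_{-3}$. But $P_3$ lies on the fixed line $\operatorname{cl}(WU_0)$, so $P_3=P_{-3}$. The same argument at every index gives $P_{j+6}=P_j$, as required.

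We therefore have realizations of all cells, compatible across flips.

*The image of a vector does not depend on the cell.* Let $\Gamma_i\le GL_3(\mathbb Z)$ be the subgroup fixing both $e_j$ with $j\ne i$. By elementary matrix operations, $\Gamma_1,\Gamma_2,\Gamma_3$ generate $GL_3(\mathbb Z)$, and $\Gamma_1,\Gamma_2$ generate the stabilizer of $e_3$.

For $\gamma\in\Gamma_1\cup\Gamma_2$, the cells $\sigma_0$ and $\gamma\sigma_0$ share a triad containing $e_3$. They are therefore joined by flips retaining $e_3$. Taking products, the same holds for every $\gamma$ fixing $e_3$.

The twelve signed vectors of $\sigma_0$ form the root system $A_3$, so the stabilizer of $\sigma_0$ is transitive on them. It follows that any two cells containing a vector $v$ are joined by flips retaining $v$. Hence $X_v$ is well defined.

*Invariance.* It suffices to treat $\gamma\in\Gamma_i$, which fixes a triad of $\sigma_0$ pointwise. Choose a finite connected set of cells that includes $\sigma_0$ and covers $S$. By (P1) there is a rank-preserving map $\varphi$, defined on the images of all these cells, with $\varphi(X_v)=X_{\gamma v}$ for $v\in\sigma_0$. By the meet rule this identity persists across flips, so it holds on $S$. ∎

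### 5.2. Ranks

By invariance, if $u,v,w$ is a basis of $\mathbb Z^3$, then $h(X_uX_vX_w)=3$ and both triples $\{X_u,X_v,X_{u\pm v}\}$ are triads. Let $N$ be a rank-two direct summand of $\mathbb Z^3$. By the Euclidean algorithm, the images of its primitive vectors lie on one line $\ell_N$, the closure of the image of any basis of $N$.

**(a)** *If $S\subseteq N$ is a finite set of primitive vectors and $w\in\mathbb ZS$ is primitive, then $X_w\in\operatorname{cl}(X_S)$.*

Write $\mathbb Z^3=N\oplus\mathbb Zz$. For $t\in N$ and primitive $s\in N$, the pair $z+t,s$ extends to a basis. So $X_zX_S$ determines $X_{z+t}$ for all $t\in\mathbb ZS$, and hence determines $X_w$. As $X_z$ is independent of $\ell_N$, we get $h(X_w|X_S)=h(X_w|X_SX_z)=0$.

For $k\in\mathbb Z$, define
$$\delta(k)=h(X_{(1,k,0)}\,|\,X_{(1,0,0)}).$$
Then $\delta(0)=0$, $\delta(1)=1$ and $\delta(-k)=\delta(k)$.

**(b)** *If $u,v$ are primitive and $k$ is the gcd of their $2\times2$ minors, then $h(X_uX_v)=1+\delta(k)$.*

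By invariance, take $u=e_1$ and $v=(a,k,0)$. By (a), we may replace $v$ by $(1,k,0)$.

**(c)** *If $u,v$ is a basis of $N$ and $w$ is primitive, then $h(X_uX_vX_w)=2+\delta(\det(u,v,w))$.*

Take $u=e_1$, $v=e_3$ and $w=(a,k,b)$. By (a), we may replace $w$ by $(1,k,b)$, and then by $(1,k,0)$. Finally, $X_{e_3}$ is independent of $\ell_{\mathbb Ze_1+\mathbb Ze_2}$.

**(d)** *We have $\delta(ab)\le\delta(a)$, with equality if $\delta(b)=1$. If $\gcd(a,b)=1$, then $\delta(a)+\delta(b)\ge1$.*

The first inequality follows from (a). So does the last, because $e_1,(1,a,0),(1,b,0)$ generate $\mathbb Ze_1+\mathbb Ze_2$ when $\gcd(a,b)=1$.

Suppose $\delta(b)=1$, and put $w=(1,a,0)$ and $w'=e_3+bw$. By (b), the pair $X_{e_3}X_{w'}$ has rank 2, so it has the same closure as $X_{e_3}X_w$. Adjoining $X_{e_1}$ and using (c) gives $2+\delta(ab)=2+\delta(a)$.

### 5.3. The representation

If $\delta(p)=1$ for every prime $p$, put $F=\mathbb Q$. Otherwise choose a prime with $\delta(p)<1$ and put $F=\mathbb F_p$. In both cases (d) gives
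$$\delta(k)=1\ \Rightarrow\ k\ne0\text{ in }F,\qquad\quad \delta(k)=0\ \Rightarrow\ k=0\text{ in }F. \tag{6}$$

Every element $x$ of $M$ equals $X_{v(x)}$ for some primitive vector $v(x)$. This holds for the first six elements. Inductively, a later element lies on two distinct lines of $M$ spanned by earlier elements, and their closures in $\Pi$ have the form $\ell_N,\ell_{N'}$. The summands $N,N'$ share a primitive vector $v$, and the meet rule gives $x=X_v$.

Let $x\ne y$ in $M$. By (b) and (6), the vectors $v(x),v(y)$ are independent over $F$. They therefore span $N\otimes F$, where $N$ is the rank-two summand containing them.

For a third element $z$, let $k$ be the determinant of a basis of $N$ together with $v(z)$. By (c), $r(xyz)=2+\delta(k)$, so $\delta(k)\in\{0,1\}$. By (6), $r(xyz)=3$ exactly when $v(x),v(y),v(z)$ are independent over $F$. Thus $x\mapsto v(x)$ represents $M$ over $F$.

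### 5.4. Five generators

In the projective plane over the rational quaternions, consider the four standard frame points and $(1,\mathbf i,\mathbf j)$. The subplane they generate is coordinatized by a division ring containing $\mathbf i$ and $\mathbf j$, so Pappus' theorem fails in it. Hence some finite 5-generated restriction is linear over no field. Four times its rank function is the rank function of a rational subspace arrangement, so it is almost entropic. ∎

## 6. Latin squares and Flórez's question

**Proof of Theorem C.** Isotopic quasigroups give isomorphic matroids. If $Q$ is the additive group of a finite field, then (4), with indices in that field, represents $L_0(Q)$.

Conversely, suppose $L_0(Q)\in\mathcal K$, and embed it in $\Pi$. Let $A,B,C$ be the sets of points $a_x$, $b_x$ and $c_x$. For $c\in C$, let $s_c$ be the involution of $A\cup B$ sending each point to the third point on its line with $c$. These involutions interchange $A$ and $B$, and they generate a transitive group $T$.

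We claim that $T$ acts regularly. Fix $c\ne c'$ in $C$. For every $z\in A\cup B$, the tuple $(c,c',d;\,s_{c'}z,s_cz,z)$ is a quadrilateral. Given $z,w\in A\cup B$, property (P1) provides a rank-preserving map $\varphi:L_0(Q)\to\Pi$ that fixes $C\cup\{d\}$ pointwise and has $\varphi(z)=w$ and $\varphi(s_cz)=s_cw$.

This map sends $A$ and $B$ into $\operatorname{cl}(A)$ and $\operatorname{cl}(B)$, in some order. If $t$ and $\varphi(t)$ both lie in $A\cup B$, the meet rule gives $\varphi(s_\gamma t)=s_\gamma\varphi(t)$ for every $\gamma\in C$. By transitivity, $\varphi$ preserves $A\cup B$ and commutes with $T$. So an element of $T$ fixing $z$ also fixes the arbitrary point $w$. This proves the claim.

An element of $T$ interchanging $A$ and $B$ agrees with some $s_\gamma$ at one point, so it equals $s_\gamma$. Let $H$ be the subgroup preserving $A$. For $g\in H$, the element $s_cg$ is then an involution, so $s_cgs_c=g^{-1}$. Inversion is thus an automorphism of $H$, and $H$ is abelian.

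Fix $a\in A$ and relabel the points by $H$. Put $a_g=g(a)$ and $b_g=s_cg(a)$, and let $c_g$ be the point with $s_{c_g}=s_cg$. The transversal lines become $\{a_g,b_{gg'},c_{g'}\}$, so $Q$ is isotopic to $H$.

An element of $H$ of composite order $n$ would give a restriction $M(n)$, contrary to Theorem A. A finite abelian group with no such element is elementary abelian. ∎

Recall from [4] that a *harmonic configuration* on a collinear triple $(y,x,z)$ is a Fano or non-Fano restriction on points $y,x,z,p,q,p',s$ in which the triples
$$yxz,\quad ypq,\quad zp'q,\quad xsq,\quad ysp',\quad zsp$$
are collinear. A matroid is *harmonic* if, whenever such a configuration exists, some point of the line $yz$ lies on the line $pp'$ for every harmonic configuration on $(y,x,z)$.

**Proof of Theorem D.** If $G$ is elementary abelian, (4) embeds $L_0(G)$ in a Desarguesian plane, which is harmonic.

Conversely, suppose $L_0(G)$ lies in a harmonic matroid, which we may take to be simple. By [4], $G$ has prime exponent. It remains to show that $G$ is abelian.

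Let $\ell(\alpha,\gamma)$ be the line through $a_\alpha,b_{\alpha\gamma},c_\gamma$. For every $g\ne1$, the choice
$$p=a_{\alpha g},\qquad q=d,\qquad p'=c_{g\gamma},\qquad s=b_{\alpha g\gamma}$$
gives a harmonic configuration on $(a_\alpha,b_{\alpha\gamma},c_\gamma)$. Hence there is a point $t(\alpha,\gamma)$ lying on $\ell(\alpha g,g\gamma)$ for all $g\in G$.

Suppose $xy\ne yx$ in $G$. Both $t(1,1)$ and $t(x,x)$ lie on the two distinct lines $\ell(1,1)$ and $\ell(x,x)$, so they are the same point $t$. Then $t$ lies on both $\ell(xy,xy)$ and $\ell(xy,yx)$. These lines are distinct and meet at $a_{xy}$, so $t=a_{xy}$. Since $t\in\ell(1,1)$, we get $xy=1$. Then $x$ and $y$ commute, a contradiction. ∎
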